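# Hop-Constrained Tree Embeddings with Optimal Distance Stretch and Nearly Optimal Hop Stretch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haeupler, Hershkowitz and Zuzic showed that hop-constrained distances can be approximated by a random tree that omits each vertex with probability at most $\varepsilon$. The best known bounds, due to Filtser and Zuzic, are $\tilde O(\log n)$ for expected distance stretch and $\tilde O(\log n)/\varepsilon$ for worst-case distance stretch and hop stretch.

We achieve expected distance stretch $O(\log n)$ and worst-case distance stretch $O(\log n/\varepsilon)$, both optimal, together with hop stretch $O(\log n\log\log n/\varepsilon)$. We also show that hop stretch $O(\log n/\varepsilon)$ is impossible. Even for constant $\varepsilon$, and with arbitrary metrics in place of trees, our hop stretch is optimal up to a factor $O(\log\log\log n)$.

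## 1 Introduction

Routes in a network should be cheap and should use few edges. The $h$-hop distance $d^{(h)}(u,v)$ captures both goals: it is the least weight of a $u$–$v$ path with at most $h$ edges. Without a hop bound, many network design problems reduce to trees, because every metric embeds into a random tree with expected stretch $O(\log n)$ [FRT04]. However, $d^{(h)}$ can violate the triangle inequality badly.

Haeupler, Hershkowitz and Zuzic [HHZ21] recovered the reduction by letting the tree omit a few vertices and by relaxing the hop bound. Their main open question was to reduce the resulting stretches, or to prove lower bounds beyond those inherited from ordinary tree embeddings. We do both.

### 1.1 Our Contributions

The table compares our results with earlier ones. Section 3 defines the parameters.

| | Expected distance stretch | Worst-case distance stretch | Hop stretch |
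|---|---|---|---|
| [HHZ21] | $O(\log n\log\frac{\log n}{\varepsilon})$ | $O(\log^2 n/\varepsilon)$ | $O(\log^2 n/\varepsilon)$ |
| [Fil21] | – | $O(\log n/\varepsilon)$ | $O(\log^2 n/\varepsilon)$ |
| [Fil21] | – | $O(\log n\log\log n/\varepsilon)$ | $O(\log n\log\log n/\varepsilon)$ |
| [FZ26] | $\tilde O(\log n)$ | $\tilde O(\log n)/\varepsilon$ | $\tilde O(\log n)/\varepsilon$ |
| **Theorem 1** | $O(\log n)$ | $O(\log n/\varepsilon)$ | $O(\log n\log\log n/\varepsilon)$ |
| Lower bounds [FZ26] | $\Omega(\log n)$ | $\Omega(\log(\varepsilon n)/\varepsilon)$ | $\Omega(\log(\varepsilon n)/\varepsilon)$ |
| **Theorem 2** | – | – | $\Omega\big(\frac{\log n\log\log n}{\varepsilon\log\log\log n}\big)$ |

#### 1.1.1 Partial Tree Metrics with Optimal Distance Stretch

**Results:** We give one efficiently samplable distribution with all three upper bounds (Theorem 1).

**Discussion:** This improves every parameter of the main theorem of [HHZ21] and removes the lower-order factors from both distance stretches of [FZ26]. Both are now optimal up to constants for $\varepsilon\ge n^{-0.99}$. Like those two papers, we assume polynomially bounded weights.

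**Techniques:** We carve balls whose weight radius is fixed up to a factor of two, and search over $O(\log\log n)$ ranges only for the hop radius. Each cluster caps the hop radius of its children. As a result, an expensive cut forces the cluster size to drop one level later.

#### 1.1.2 Impossibility of Logarithmic Hop Stretch

**Results:** For $\varepsilon\ge 2^{-\sqrt{\log n}}$, the last row of the table holds for all partial metrics with distance stretch at most $2^{\sqrt{\log n}}$ (Theorem 2).

**Discussion:** A single distance scale needs only hop stretch $O(\log n/\varepsilon)$, by the decomposition lemma of [HHZ21]. For ordinary metrics, all scales together cost asymptotically no more than one [FRT04, MN07]. Theorem 2 shows that this fails for hops.

**Techniques:** We take a product of subdivided expanders indexed by the nodes of a forest of height $m\approx\log\log n/\log\log\log n$. The scales reveal the coordinates from left to right. We prove that a partition respecting this order must pay for the $m$ levels separately.

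## 2 Related Work

**Hop-constrained embeddings:** The closest works are [Fil21] and [FZ26]. Filtser obtained optimal worst-case distance stretch with hop stretch $O(\log^2 n/\varepsilon)$. In a separate construction he obtained the hop stretch of Theorem 1 with a larger distance stretch. Filtser and Zuzic made the expected stretch independent of $\varepsilon$, which matters for hop-constrained oblivious routing [GHZ21]. They grow balls in hops and weight together, and charge both exclusion and expected stretch to the shrinking of clusters. Our construction shares this framework.

**Decompositions and cuts:** Searching over doubly exponential size thresholds is Seymour's idea [Sey95]. Charging a cut around a densest ball to later scales follows Bartal [Bar04]. Truncated exponential radii with locally chosen rates appear in [ABN11]. The perimeter in our lower bound is the $L^1$ total variation functional [CE05], and its dual is a form of continuous max-flow min-cut [Str83].

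## 3 Preliminaries

**General:** Logarithms are base two, $x_+=\max(x,0)$, and $\mathrm{TV}$ denotes total variation distance.

**Graphs:** As in [HHZ21], $G=(V,E,w)$ is a complete graph on $n\ge3$ vertices with weights in $\{1,\dots,L\}$, where $L=\mathrm{poly}(n)$. For real $x\ge0$, $d^{(x)}(u,v)$ is the least weight of a $u$–$v$ path with at most $x$ edges, or $\infty$ if there is none.

**Well-separated trees:** A rooted tree is well-separated if its weights are powers of two that strictly decrease away from the root. Each path in such a tree weighs at most four times its heaviest edge.

**Partial metrics:** A partial metric is a metric $d$ on a set $M\subseteq V$. A distribution over partial metrics has *exclusion probability* $\varepsilon$ if $\Pr[v\notin M]\le\varepsilon$ for every $v$. It approximates $d^{(h)}$ with *hop stretch* $\beta$ and *worst-case distance stretch* $\alpha_{WC}$ if every outcome satisfies
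$$d^{(\beta h)}(u,v)\le d(u,v)\le\alpha_{WC}\, d^{(h)}(u,v)\qquad\text{for all }u,v\in M.$$
It has *expected distance stretch* $\alpha_{\mathbb E}$ if $\mathbb E\big[d(u,v)\mathbf 1[u,v\in M]\big]\le\alpha_{\mathbb E}\,d^{(h)}(u,v)$ for all $u,v\in V$.

## 4 Approximating Hop-Constrained Distances with Optimal Distance Stretch

**Theorem 1.** *For every $G$, $h\ge1$ and $0<\varepsilon\le1/3$, one can sample in polynomial time a well-separated partial tree metric with exclusion probability $\varepsilon$ that approximates $d^{(h)}$ with*
$$\alpha_{\mathbb E}=O(\log n),\qquad\alpha_{WC}=O\Big(\frac{\log n}{\varepsilon}\Big),\qquad\beta=O\Big(\frac{\log n\log\log n}{\varepsilon}\Big).$$

Section 4.1 builds a hierarchy of partitions, and Section 4.2 turns it into a tree.

### 4.1 A Hierarchical Decomposition

Set
$$I=\lceil\log L\rceil+3,\quad J=\lceil\log\ln n\rceil,\quad\Gamma=5I+24\ln n,\quad K=\lceil2\Gamma/\varepsilon\rceil.$$
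Level $i\in\{0,\dots,I\}$ has scale $\Delta_i=2^{\lceil\log L\rceil-i}$. Index $j\in\{0,\dots,J\}$ has rate $\lambda_j=2^{J-j}$. For $\rho\ge0$ define
$$B_{i,j}(z,\rho)=\{v:\ d^{((j+\rho)Kh)}(z,v)\le(1+\rho)\Delta_i\}.$$
Since $2\Delta_{i+1}=\Delta_i$,
$$B_{i+1,j}(z,\rho)\subseteq B_{i,b+1}(z,0)\qquad\text{whenever }j\le b<J\text{ and }\rho\le1.\tag{1}$$

**Construction procedure:** The only level-0 cluster is $V$, and its *tag* is $J$. For $i=1,\dots,I$, split each level-$(i-1)$ cluster $X$ as follows. Start with $Y=X$ and repeat until $Y$ is empty.

1. Call an index $j$ *dense* if some $z\in V$ has $|B_{i,j}(z,0)\cap Y|\ge e^{-\lambda_j}|X|$. Index $0$ is dense because $\lambda_0\ge\ln n$.
2. Let $b\le J$ be maximal such that $0,\dots,b$ are all dense. Let $j=\min(b,\mathrm{tag}(X))$, and let $z$ witness that $j$ is dense.
3. Draw $\rho\in[0,1]$ with density proportional to $e^{-2\lambda_j\rho}$.
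4. Remove $B_{i,j}(z,\rho)\cap Y$ from $Y$ and make it a level-$i$ cluster, with tag $b$ and *rate* $\lambda_j$.

Every iteration removes a vertex, so the procedure takes polynomial time.

**Lemma 1.** *In every chain $X_0\supseteq\dots\supseteq X_I$ of clusters, one per level, the rates of $X_1,\dots,X_I$ sum to at most $2I+12\ln n$.*

*Proof.* Let $b_i$ be the tag of $X_i$. Suppose $1\le i<I$ and $b_i<J$, and let $Y$ be the set from which $X_i$ was removed. Index $b_i+1$ was not dense at that moment. The cluster $X_{i+1}\subseteq Y$ is carved with an index at most $b_i$, so (1) gives $|X_{i+1}|<e^{-\lambda_{b_i}/2}|X_{i-1}|$. Since $\lambda_J=1$, for all $1\le i<I$ we get
$$\lambda_{b_i}\le1+2\ln\frac{|X_{i-1}|}{|X_{i+1}|}.$$
Also $\lambda_{b_0}=1$ and $\lambda_{b_I}\le2\ln n$. Telescoping gives $\sum_{i=0}^I\lambda_{b_i}\le I+6\ln n$. The rate of $X_i$ is $\max(\lambda_{b_{i-1}},\lambda_{b_i})$, and the claim follows. ∎

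Fix nonempty sets $S_1\supseteq\dots\supseteq S_I$. The sequence *breaks at level $i$* if $i$ is the first level at which $S_i$ is not contained in one level-$i$ cluster.

**Lemma 2.** *There are $q_1,\dots,q_I\ge0$ with $\sum_iq_i\le\Gamma$ and the following property. If $\gamma>0$ and $d^{(\gamma Kh)}(u,v)\le\gamma\Delta_i$ for all $u,v\in S_i$, then the sequence breaks at level $i$ with probability at most $\gamma q_i$.*

*Proof.* If the sequence has not broken before level $i$, let $r_i$ be the rate of the first level-$i$ cluster that meets $S_i$. Otherwise let $r_i=0$. These clusters are nested, so by Lemma 1 the numbers $q_i=1+2\mathbb E r_i$ sum to at most $\Gamma$.

Condition on the history before an iteration at level $i$ in which $S_i\subseteq Y$ and no break has yet occurred. Let $\lambda$ be its rate. Let $a$ be the infimum of the $\rho\ge0$ for which its ball meets $S_i$. If $a\ge1$, the ball almost surely misses $S_i$. Otherwise it meets $S_i$ with probability
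$$p=\frac{e^{-2\lambda a}-e^{-2\lambda}}{1-e^{-2\lambda}}.$$
By concatenating paths, the ball contains $S_i$ once $\rho>a+\gamma$. So this iteration splits $S_i$ with probability at most
$$\gamma\,\frac{2\lambda e^{-2\lambda a}}{1-e^{-2\lambda}}=\gamma\Big(2\lambda p+\frac{2\lambda}{e^{2\lambda}-1}\Big)\le\gamma\,(2\lambda p+e^{-\lambda}),$$
where we used $\sinh\lambda\ge\lambda$.

Sum over these iterations and take expectations. The terms $2\lambda p$ contribute $2\mathbb E r_i$. The terms $e^{-\lambda}$ sum to at most $1$, because each iteration removes at least $e^{-\lambda}|X|$ vertices from the same cluster $X$. ∎

### 4.2 Constructing the Tree and the Proof of Theorem 1

*Proof of Theorem 1.* Put $v$ in $M$ if the sequence $S_i(v)=\{u:d^{(h)}(u,v)\le\Delta_i/K\}$ never breaks. Fix an order on $V$. For each cluster $X$ meeting $M$, let $r(X)$ be the first vertex of $X\cap M$. Whenever such a cluster $X'$ at level $i$ has parent $X$ and $r(X')\ne r(X)$, attach $r(X')$ to $r(X)$ by an edge of weight $8\Delta_i$.

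This gives a well-separated tree $T$ on $M$. If $u,v\in M$ are first separated at level $i$, the heaviest edge between them has weight $8\Delta_i$. Hence
$$8\Delta_i\le d_T(u,v)\le32\Delta_i.$$

**Exclusion probability analysis:** Lemma 2 applies to the sets $S_i(v)$ with $\gamma=2/K$ at every level. Thus $\Pr[v\notin M]\le2\Gamma/K\le\varepsilon$.

**Hop stretch analysis:** Let $\beta=2(J+1)K$. Two vertices of a level-$i$ cluster satisfy $d^{(\beta h)}(u,v)\le4\Delta_i$, by a path through the center of the ball, or by their edge if $i=0$. In particular, level-$I$ clusters are singletons. A pair in $M$ first separated at level $i$ has $d^{(\beta h)}(u,v)\le4\Delta_{i-1}=8\Delta_i\le d_T(u,v)$.

**Worst-case distance stretch analysis:** Let $\delta=d^{(h)}(u,v)$. If $u,v\in M$ are first separated at level $i$, then $v\notin S_i(u)$, so $\Delta_i<K\delta$. Thus $d_T(u,v)\le32K\delta$.

**Expected distance stretch analysis:** By the previous paragraph, only levels with $\Delta_i<K\delta$ contribute. At such a level, Lemma 2 applies to the constant sequence $\{u,v\}$ with $\gamma=\delta/\Delta_i$, since $\gamma K>1$. Therefore
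$$\mathbb E\big[d_T(u,v)\mathbf 1[u,v\in M]\big]\le\sum_i32\Delta_i\cdot\frac{\delta}{\Delta_i}\,q_i\le32\Gamma\delta.$$
As $\Gamma=O(\log(nL))=O(\log n)$, the theorem follows. ∎

## 5 Logarithmic Hop Stretch Is Impossible

**Theorem 2.** *Let $n$ be sufficiently large and let $2^{-\sqrt{\log n}}\le\varepsilon\le1/3$. There is a complete graph with at most $n$ vertices and weights in $\{1,\dots,n\}$ with the following property. Every distribution over partial metrics that has exclusion probability $\varepsilon$ and approximates $d^{(1)}$ with $\alpha_{WC}\le2^{\sqrt{\log n}}$ has hop stretch*
$$\beta=\Omega\Big(\frac{\log n\,\log\log n}{\varepsilon\,\log\log\log n}\Big).$$

Section 5.1 defines the graph as a grid in a continuous space. Section 5.2 defines a perimeter for partitions of that space. Section 5.3 shows that the levels of the space contribute additively to this perimeter. Section 5.4 bounds the perimeter by the exclusion probability. Notation from Section 4 is not carried over, and all implicit constants are absolute.

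### 5.1 The Graph

**Parameters:** Let $m$ be the largest integer with $m^{12(m+1)}\le(\log n)^{1/3}$. Then $m=\Theta(\log\log n/\log\log\log n)$. Set
$$A=m^{12},\quad N=A^{m+1},\quad k=\Big\lfloor\frac{\log n}{2mN}\Big\rfloor,\quad\ell=\Big\lfloor\frac{c_1m}{20\varepsilon}\Big\rfloor,\quad\ell_j=\frac{\ell N}{A^j},\quad R=\frac{kN\ell}2.$$
Here $c_1$ is the absolute constant of Lemma 6, which does not depend on $\ell$. Note that $k\ge(\log n)^{0.6}$.

**Factors:** For every large even number of vertices, there is a cubic graph in which each set $S$ of at most half the vertices has $\Omega(|S|)$ outgoing edges [Bol88]. By integrating over level sets, every map $f$ from its vertices to $\mathbb R^d$ satisfies
$$\mathbb E_{u,v\text{ independent}}\|f(u)-f(v)\|_1\le O(1)\cdot\mathbb E_{uv\text{ an edge}}\|f(u)-f(v)\|_1.\tag{2}$$
For $1\le j\le m$, take such a graph on $2^{kA^j}$ vertices and replace each edge by an interval of length $\ell_j$. Call the resulting metric space $X_j$ and give it the uniform probability measure. A ball of radius $R$ meets $O(2^{kA^j/2})$ edges, so its measure is at most $0.1$.

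**The product:** Let $\Omega_0$ be a point, and let
$$\Omega_j=X_j\times\Omega_{j-1}^A,\qquad\Omega=\Omega_m^A,$$
with product measures. The coordinates of $\Omega$ correspond to the non-leaf nodes $\nu$ of an ordered forest of $A$ complete $A$-ary trees of height $m$. Number the leaves $1,\dots,N$ from left to right. Define pseudometrics $D_0=0$ and
$$D_t(x,x')=\max_{t'\le t}\ \sum_{\nu\text{ above leaf }t'}\operatorname{dist}(x_\nu,x'_\nu).$$

**Vertices and weights:** Place grid points at spacing $1/m$ on all intervals. Let $V\subseteq\Omega$ consist of the points whose coordinates are all grid points. Write $[x]\in V$ for the coordinatewise rounding of $x$, so that $D_N(x,[x])\le1$. There are $N/A^j$ nodes of height $j$, and hence
$$\log|V|\le mNk+N\log(2m\ell N)\le\log n.$$
For distinct $u,v\in V$, let $w(u,v)=2^{k(N-t)}\le n$, where $t$ is maximal with $D_t(u,v)\le6$.

### 5.2 Causal Labelings and Their Perimeter

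**Definition (causal labeling).** A labeling $\pi$ of $\Omega_j$ or $\Omega$ assigns to each point one symbol per leaf, from a finite alphabet. It is *causal* if the symbol of leaf $t$ depends only on the rounded coordinates of nodes above leaves $1,\dots,t$.

Write points of $\Omega_j$ as $(y,\theta)=(y,\theta_1,\dots,\theta_A)$. Split a label $c$ into blocks $(c_1,\dots,c_A)$, one per child, and split $\pi$ likewise. If $\pi$ is causal, then $\pi_b$ depends only on $y,\theta_1,\dots,\theta_b$. Fixing $y,\theta_1,\dots,\theta_{b-1}$ makes $\pi_b$ a causal labeling of $\Omega_{j-1}$.

Orient all intervals. A Lipschitz function $g$ then has a gradient almost everywhere, and we write $\nabla_b$ for the gradient in $\theta_b$. Define a norm on gradients recursively by
$$\|\nabla g\|=\max\Big(|\partial_yg|,\ \sum_b\|\nabla_bg\|\Big)\ \text{ on }\Omega_j,\qquad\|\nabla g\|=\sum_b\|\nabla_bg\|\ \text{ on }\Omega,$$
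with value $0$ on $\Omega_0$. This is dual to the norm that locally defines $D_N$. So a function that is 1-Lipschitz for $D_N$ has $\|\nabla g\|\le1$ almost everywhere.

**Definition (perimeter).** For $C\subseteq\Omega_j$ and a labeling $\pi$ of $\Omega_j$, let
$$\operatorname{per}_j(C)=\inf_{g\text{ Lipschitz}}\Big(\ell_j\,\mathbb E\|\nabla g\|+m^5\,\mathbb E|g-\mathbf 1_C|\Big),\qquad\Phi_j(\pi)=\min\Big(m,\sum_c\operatorname{per}_j(\pi^{-1}(c))\Big).$$

The next two lemmas give convenient primal and dual solutions.

**Lemma 3.** *The sum $\sum_c\operatorname{per}_j(\pi^{-1}(c))$ is approached arbitrarily well by functions $g_c\ge0$ with $\sum_cg_c\le1$.*

*Proof.* Take nearly optimal functions and clip them to $[0,1]$. For each pair $c\ne c'$ in turn, replace $(g_c,g_{c'})$ by $(1-g_{c'},1-g_c)$ wherever $g_c+g_{c'}>1$. This preserves the sum of the gradient terms, does not increase the sum of the error terms, and only decreases the functions. Afterwards $g_c+g_{c'}\le1$ for all pairs.

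The objective value of $g_c$ is the average of those of $\min(2g_c,1)$ and $(2g_c-1)_+$. So replacing $g_c$ by $(2g_c-1)_+$ at most doubles its excess over the infimum. At each point, at most one of the new functions is positive. ∎

**Lemma 4.** *For measurable $C\subseteq\Omega_j$ there are a function $f$ and a vector field $\xi$ such that:*

1. *$|\langle v,\xi\rangle|\le\|v\|$ for all vectors $v$;*
2. *$\mathbb E[fg]=\mathbb E\langle\nabla g,\xi\rangle$ for all Lipschitz $g$;*
3. *$|f|\le m^5/\ell_j$ and $\mathbb E[f\mathbf 1_C]=\frac12\mathbb E|f|=\operatorname{per}_j(C)/\ell_j$.*

*Proof.* Let $\lambda=m^5/\ell_j$. On $L^1(\Omega_j)$ define the sublinear functional
$$q(\phi)=\inf_{g\text{ Lipschitz}}\Big(\mathbb E\|\nabla g\|+\lambda\,\mathbb E\big[\mathbf 1_C(\phi-g)_++(1-\mathbf 1_C)(g-\phi)_+\big]\Big).$$
Clipping $g$ to $[0,1]$ shows $q(\mathbf 1_C)=\operatorname{per}_j(C)/\ell_j$. By Hahn–Banach, some linear functional is at most $q$ everywhere and equals $q$ at $\mathbf 1_C$. The choice $g=0$ shows that it has the form $\phi\mapsto\mathbb E[f\phi]$, with $0\le f\le\lambda$ on $C$ and $-\lambda\le f\le0$ off $C$.

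The choice $g=\phi$ gives $\mathbb E[fg]\le\mathbb E\|\nabla g\|$ for all Lipschitz $g$. Constant functions give $\mathbb Ef=0$, which completes (3). Finally, $\nabla g\mapsto\mathbb E[fg]$ is a well-defined functional of norm at most one. Extend it to all integrable vector fields and let $\xi$ represent the extension. ∎

For a labeling $\pi$ of $\Omega_j$, let $\mu_y$ be the law of $\pi(y,\theta)$ for uniform $\theta$. We measure what the label reveals about $y$ by
$$\iota(\pi)=\mathbb E_{y,y'\text{ independent}}\mathrm{TV}(\mu_y,\mu_{y'}).$$
Rescale lengths so that $\ell_j=1$. This changes neither $\Phi$ nor $\iota$. Let $v_0,v_1,\dots$ be a stationary simple random walk on the cubic graph underlying $X_j$. Let $Y_\tau$ follow this walk at unit speed, starting from a uniform point of the edge $v_0v_1$. The process $Y$ is stationary, and each $Y_\tau$ is uniform in $X_j$.

**Lemma 5.** *Some $s\in[m^{-3},3m^{-3}]$ satisfies $\mathbb E\,\mathrm{TV}(\mu_{Y_0},\mu_{Y_s})=\Omega(s\cdot\iota(\pi))$.*

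*Proof.* Draw $\tau$ uniformly from $[1,3]$. With probability $1/2$ the walk is traversing $v_2v_3$ at time $\tau$. Condition on this event. Then $v_1v_2$ is a uniform edge. Given that edge, $Y_0$ and $Y_\tau$ are independent and uniform on the three edges at $v_1$ and at $v_2$, respectively.

Let $e$ be the conditional mean of $\mathrm{TV}(\mu_{Y_0},\mu_{Y_\tau})$. Let $\bar\mu_v$ be the average of $\mu_y$ over the edges at $v$. By convexity, both $\mathbb E\,\mathrm{TV}(\mu_{Y_0},\bar\mu_{v_2})$ and $\mathbb E\,\mathrm{TV}(\bar\mu_{v_1},\bar\mu_{v_2})$ are at most $e$. The triangle inequality and (2) give $\iota(\pi)\le2e+O(e)$.

So some fixed $\tau\in[1,3]$ has $\mathbb E\,\mathrm{TV}(\mu_{Y_0},\mu_{Y_\tau})\ge e/2=\Omega(\iota(\pi))$. Take $s=\tau/m^3$ and use stationarity and the triangle inequality. ∎

### 5.3 Each Level Needs Its Own Perimeter

**Lemma 6.** *There is an absolute constant $0<c_1\le1$ such that every causal labeling $\pi$ of $\Omega_j$ with $1\le j\le m$ and $\Phi_j(\pi)<m$ satisfies*
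$$\Phi_j(\pi)\ \ge\ \frac1A\sum_{b=1}^A\mathbb E\,\Phi_{j-1}(\pi_b)+c_1\,\iota(\pi)-O(1/m).$$

The norm takes a maximum, so one boundary could in principle serve both the root and its children. We will build cutoff functions that mark the part of the boundary that reveals $y$. Causality will ensure that the children lose little by giving up that part.

*Proof.* Normalize $\ell_j=1$, so that $\ell_{j-1}=A$. Let $B=\frac1A\sum_b\mathbb E\,\Phi_{j-1}(\pi_b)$.

**Setup:** Take $g_c$ from Lemma 3 with total excess at most $1/m$. Then
$$P:=\sum_c\mathbb E\|\nabla g_c\|\le\Phi_j(\pi)+1/m=O(m),\qquad\sum_c\mathbb E\big|g_c-\mathbf 1[\pi=c]\big|=O(m^{-4}).$$
Take $s$ from Lemma 5, and sample $Y$ and $\theta$ independently. Let $\mathbb E_b$ denote expectation conditioned on $Y,\theta_1,\dots,\theta_b$. For $0\le\tau\le s$ write
$$g_c^\tau=g_c(Y_\tau,\theta),\qquad p=\pi(Y_0,\theta),\qquad p'=\pi(Y_s,\theta).$$
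Let $U$ be the event $p\neq p'$. Let $U_a$ be the event that $a$ is the first index with $p_a\ne p'_a$. By causality, $U_a$ is determined by $Y,\theta_1,\dots,\theta_a$. Define the errors
$$\eta=\sum_c\Big(\big|g_c^0-\mathbf 1[p=c]\big|+\big|g_c^s-\mathbf 1[p'=c]\big|\Big),\qquad\zeta_\tau=\sum_c\big|g_c^\tau-\mathbf 1[p=c]\big|.$$
Both are at most $4$. Since $\mathbb E\zeta_\tau\le\mathbb E\eta+sP$ and $2\cdot\mathbf 1_U\le\zeta_s+\eta$,
$$\mathbb E\eta=O(m^{-4}),\qquad\mathbb E\zeta_\tau=O(m^{-2}),\qquad\Pr[U]=O(m^{-2}).\tag{3}$$

**Certificates for the children:** For fixed $Y,\theta_1,\dots,\theta_{b-1}$ and each block value $z$, apply Lemma 4 to $\{\theta_b:p_b=z\}$. Call the result $f_{b,z},\xi_{b,z}$. Only finitely many sets arise, so these choices are measurable. If the perimeters of these sets sum to more than $m$, scale all the pairs down by a common factor. We thus arrange that
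$$\mathbb E_{b-1}f_{b,p_b}=\Phi_{j-1}(\pi_b)/A.$$
The function $\bar f_b=\max_z|f_{b,z}|$ satisfies $\bar f_b\le m^5/A$ and $\mathbb E_{b-1}\bar f_b\le2m/A$.

Let $W=\sum_b\bar f_b$. Then $W\le2m+Z$, where $Z=\sum_b(\bar f_b-\mathbb E_{b-1}\bar f_b)$. Martingale differences are orthogonal, so $\mathbb EZ^2\le m^{10}/A=m^{-2}$. With (3), this gives
$$\mathbb E[W\eta],\ \ \mathbb E[W\zeta_\tau],\ \ \mathbb E[W\mathbf 1_U]\ =\ O(1/m).\tag{4}$$
In particular,
$$\sum_{b,c}\mathbb E[f_{b,c_b}\,g_c^\tau]\ge B-\mathbb E[W\zeta_\tau]\ge B-O(1/m).\tag{5}$$
Define the slack $\kappa_{b,z}(v)=\|v\|-\langle v,\xi_{b,z}\rangle$, which is nonnegative and sublinear in $v$. We have $\sum_{b,c}\mathbb E\|\nabla_bg_c^\tau\|\le P$. Hence Lemma 4(2) and (5) give
$$\sum_{b,c}\mathbb E\,\kappa_{b,c_b}(\nabla_bg_c^\tau)\le P-B+O(1/m).\tag{6}$$

**The cutoffs:** Given $Y$, choose a $\{0,1\}$-valued function $\sigma$ on labels with $\mathbb E_0[\sigma(p)-\sigma(p')]=\mathrm{TV}(\mu_{Y_0},\mu_{Y_s})$. Let $u_b=\mathbb E_b\sigma(p)$ and $u'_b=\mathbb E_b\sigma(p')$. Define $F_{b,z}=\min(1,F^1+F^2+F^3+F^4)$, where
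$$F^1=\mathbf 1[U_1\cup\dots\cup U_{b-1}],\qquad F^2=\sum_{c\ne c':\ c_b=c'_b=z}g_c^0\,g_{c'}^s,$$
$$F^3=\Big(\mathbb E_b\sum_{c:\,c_b=z}\sigma(c)g_c^0-u_{b-1}\Big)_+,\qquad F^4=\Big(\mathbb E_b\sum_{c:\,c_b=z}(1-\sigma(c))g_c^s-(1-u_{b-1})\Big)_+.$$
These functions are Lipschitz in $\theta_b$. Replacing $g^0_c$ and $g^s_c$ by the indicators they approximate shows
$$\big|F^3-\mathbf 1[p_b=z](u_b-u_{b-1})_+\big|\le\mathbb E_b\eta,\qquad\big|F^4-\mathbf 1[p'_b=z](u_{b-1}-u'_b)_+\big|\le\mathbb E_b\eta.\tag{7}$$
Finally let $\psi_c=\min_bF_{b,c_b}\in[0,1]$. We prove three properties.

**The cutoffs have small slack:** Neither $F^1$ nor $u_{b-1}$ depends on $\theta_b$. The gradient $\nabla_bF^2$ is a combination of the $\nabla_bg_c^0$ and $\nabla_bg_c^s$ with $c_b=z$, with coefficients in $[0,1]$. The gradient $\nabla_b(F^3+F^4)$ is such a combination of their conditional expectations under $\mathbb E_b$. Truncation at $1$ multiplies the gradient by $0$ or $1$.

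The slack $\kappa_{b,z}$ does not depend on $\theta_{b+1},\dots,\theta_A$. So sublinearity, Jensen's inequality and (6) at $\tau=0$ and $\tau=s$ give
$$\sum_{b,z}\mathbb E\,\kappa_{b,z}(\nabla_bF_{b,z})\le4(P-B)+O(1/m).\tag{8}$$

**The cutoffs have small mass:** We have $F^1\le\mathbf 1_U$ and $F^2\le1$. Outside $U$, every term of $F^2$ has $c\ne p$ or $c'\ne p'$, so there $F^2\le\eta$. Also $|u_b-u'_b|\le\mathbb E_b\mathbf 1_U$. With (7), these give
$$\max_zF_{b,z}\le2\cdot\mathbf 1_U+\eta+\mathbb E_b[\mathbf 1_U+2\eta]+2|u_b-u_{b-1}|.$$
Since $(u_b)$ is a martingale in $[0,1]$, Cauchy–Schwarz gives $\sum_b\mathbb E|u_b-u_{b-1}|\le\sqrt A$. The function $\bar f_b$ can be moved inside $\mathbb E_b$. So by (4),
$$\sum_b\mathbb E\big[\bar f_b\max_zF_{b,z}\big]\le3\,\mathbb E[W(\mathbf 1_U+\eta)]+\frac{2m^5}{\sqrt A}=O(1/m).\tag{9}$$

**The cutoffs capture the information about $y$:** Suppose $U_a$ holds. For $b>a$ we have $F_{b,z}=1$. For $b<a$ we have $p_b=p'_b$ and $F_{b,p_b}\ge g_p^0g_{p'}^s\ge1-\eta$. Using (7) for $b=a$, we obtain
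$$\psi_p\ge(u_a-u_{a-1})_+-\eta-\mathbb E_a\eta,\qquad\psi_{p'}\ge(u_{a-1}-u'_a)_+-\eta-\mathbb E_a\eta.$$
Moreover $|g_c^0-g_c^s|\ge1-\eta$ for $c\in\{p,p'\}$. So on $U_a$,
$$\sum_c\psi_c|g_c^0-g_c^s|\ge u_a-u'_a-4\eta-2\mathbb E_a\eta.$$
Multiply by $\mathbf 1_{U_a}$, which can be moved inside $\mathbb E_a$, and sum over $a$. By Lemma 5 and (3),
$$\frac1s\sum_c\mathbb E\big[\psi_c|g_c^0-g_c^s|\big]\ge\frac{\mathbb E[\sigma(p)-\sigma(p')]-6\,\mathbb E\eta}{s}\ge\Omega(\iota(\pi))-O(1/m).\tag{10}$$

**Combining the bounds:** A maximum dominates every convex combination, and $\psi_c\le F_{b,c_b}$. So at the point $(Y_\tau,\theta)$,
$$\|\nabla g_c\|\ge\psi_c|\partial_yg_c|+\sum_b(1-F_{b,c_b})\|\nabla_bg_c\|.$$
Sum over $c$, take expectations, and average over $\tau\in[0,s]$. The left side becomes $P$. Since $\psi_c$ does not depend on $\tau$, the first term on the right is at least the left side of (10).

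For the other terms, drop the subscripts $b,c_b$ and apply Lemma 4(2) in the variable $\theta_b$ to $(1-F)g_c^\tau$:
$$\begin{aligned}\mathbb E\big[(1-F)\|\nabla_bg_c^\tau\|\big]&\ge\mathbb E\big[(1-F)\langle\nabla_bg_c^\tau,\xi\rangle\big]\\&=\mathbb E[f(1-F)g_c^\tau]+\mathbb E\big[g_c^\tau\langle\nabla_bF,\xi\rangle\big]\\&\ge\mathbb E[fg_c^\tau]-\mathbb E[\bar f_bFg_c^\tau]-\mathbb E\big[g_c^\tau\,\kappa(\nabla_bF)\big].\end{aligned}$$
Sum over $b$ and $c$, using $\sum_cg^\tau_c\le1$. The three terms are bounded by (5), (9) and (8), respectively. Altogether,
$$P\ge\Omega(\iota(\pi))+B-4(P-B)-O(1/m).$$
Thus $5(P-B)\ge\Omega(\iota(\pi))-O(1/m)$. Since $\Phi_j(\pi)\ge P-1/m$, the lemma follows. ∎

Call a causal labeling *accurate* if, at every point $x$, the symbol of each leaf $t$ is either $\bot$ or a vertex $z\in V$ with
$$\sum_{\nu\text{ above }t}\operatorname{dist}(x_\nu,z_\nu)\le mR/10.$$

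**Lemma 7.** *Let $\pi$ be an accurate labeling of one of the factors $\Omega_m$ of $\Omega$. Let $v$ be the probability that no symbol is $\bot$. Then $\Phi_m(\pi)\ge c_1m(0.9v-0.1)-O(1)$.*

*Proof.* Choose a uniform node $\nu$ of height $j$ and fix the coordinates outside its subtree at random. The symbols below $\nu$ form a causal labeling of $\Omega_j$. Let $\iota_j$ be the mean of its $\iota$. Induction on the height using Lemma 6 gives
$$\Phi_m(\pi)\ge c_1\sum_{j=1}^m\iota_j-O(1).$$
Whenever some $\Phi_j$ equals $m$, the inductive claim for that labeling holds trivially, because $c_1\le1$ and $\iota\le1$.

Now choose a uniform leaf below $\nu$. Say that we succeed if its symbol is a vertex $z$ with $\operatorname{dist}(x_\nu,z_\nu)\le R$. If the symbols were generated from an independent copy of $x_\nu$, we would succeed with probability at most $0.1$, by the bound on balls. So we succeed with probability at most $\iota_j+0.1$.

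On the other hand, a symbol other than $\bot$ succeeds for at least $0.9m$ of the nodes above its leaf. Hence $\sum_j(\iota_j+0.1)\ge0.9mv$. ∎

### 5.4 Proof of Theorem 2

*Proof.* Take a distribution as in the theorem, and suppose that $6\beta+4\le mR/10$. We derive a contradiction.

**Reduction to one tree:** Sample a partial metric and round its distances up to integers. It remains a metric, with nonzero distances in $[1,n^2]$. View it as a complete graph, in which hop constraints have no effect, and apply Theorem 1 with $h=1$. (Metrics on fewer than three points are trivial.)

We obtain a well-separated tree $T$ on a set $M$ that contains each vertex with probability at least $(1-\varepsilon)^2$. On $M$,
$$d^{(\beta)}\le d_T\le\alpha'\,w,\qquad\text{where }\alpha'=O\big(2^{2\sqrt{\log n}}\log n\big)<2^{k-2}.$$
Fix an outcome with $\Pr_{x\in\Omega}\big[[x]\in M\big]\ge(1-\varepsilon)^2$.

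**An accurate labeling:** For each $t\ge1$, join $u,v\in M$ when $D_t(u,v)\le6$. Call the resulting components *$t$-components*, and choose a representative of each.

Joined vertices have tree distance at most $\alpha'2^{k(N-t)}$. So if $u,v$ lie in one $t$-component, every edge on their tree path has at most this weight. Therefore
$$d^{(\beta)}(u,v)\le d_T(u,v)\le4\alpha'2^{k(N-t)}<2^{k(N-t+1)}.$$
Each edge of the path attaining $d^{(\beta)}(u,v)$ thus has $D_t$-length at most $6$. It follows that $D_t(u,v)\le6\beta$.

For $x\in\Omega$, all $v\in M$ with $D_t([x],v)\le3$ lie in a single $t$-component. Let the symbol of leaf $t$ be its representative $z$, or $\bot$ if there is no such $v$. This labeling $\pi$ is causal. It is accurate because $D_t(x,z)\le6\beta+4$.

**Upper bound on the perimeter:** Let $g(x)=\min\big(1,(2-D_N(x,M))_+\big)$. This function is 1-Lipschitz and equals $1$ when $[x]\in M$. Hence
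$$\mathbb Eg\ge4/9,\qquad\sum_b\mathbb E\|\nabla_bg\|\le2\varepsilon.$$
If $D_N(x,v)<2$ for some $v\in M$, then $\pi(x)=\pi(v)$. So on $\{g>0\}$ the labeling is locally constant and has no symbol $\bot$. In particular, each function $g\cdot\mathbf 1[\pi_b=z]$ is Lipschitz, and the norms of their gradients in $\theta_b$ sum to $\|\nabla_bg\|$.

Write $x=(\theta_1,\dots,\theta_A)$. Let $\mathbb E_b$ condition on $\theta_1,\dots,\theta_b$, and let $v_b=\mathbb E_bg$. When $v_{b-1}>0$, bound the perimeter of $\{\pi_b=z\}$ using the function
$$\mathbb E_b\big[g\,\mathbf 1[\pi_b=z]\big]/v_{b-1}=\mathbf 1[\pi_b=z]\,v_b/v_{b-1}.$$
Summing over $z$ gives
$$v_{b-1}\Phi_m(\pi_b)\le\ell_m\,\mathbb E_{b-1}\|\nabla_bg\|+m^5\,\mathbb E_{b-1}|v_b-v_{b-1}|,$$
which also holds when $v_{b-1}=0$. We have $\ell_m=A\ell$ and $\sum_b\mathbb E|v_b-v_{b-1}|\le\sqrt A$. Thus
$$\frac1A\sum_b\mathbb E[v_{b-1}\Phi_m(\pi_b)]\le2\varepsilon\ell+\frac1m\le\frac{c_1m}{10}+1.\tag{11}$$

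**Lower bound on the perimeter:** Given $\theta_1,\dots,\theta_{b-1}$, the block $\pi_b$ has no symbol $\bot$ with probability at least $v_{b-1}$. Lemma 7, Jensen's inequality and $\mathbb Ev_{b-1}\ge4/9$ give
$$\mathbb E[v_{b-1}\Phi_m(\pi_b)]\ge c_1m\,\mathbb E\big[0.9v_{b-1}^2-0.1v_{b-1}\big]-O(1)\ge\frac{c_1m}8-O(1).$$
This contradicts (11) for large $m$. We conclude that $\beta=\Omega(mR)=\Omega(mkN\ell)=\Omega(m\log n/\varepsilon)$. ∎

## 6 An Application to Hop-Constrained Network Design

Each tree edge in Theorem 1 can be mapped to a path in $G$ of no greater weight and at most $\beta h$ hops. A tree path has $O(\log n)$ edges. This gives $h$-hop partial tree embeddings, in the sense of [HHZ21], with the same optimal distance stretches and hop stretch $O(\log^2n\log\log n/\varepsilon)$.

As an example, consider oblivious hop-constrained Steiner forest. We must fix a path for every pair of vertices before seeing the demands, and we pay for the union of the demanded paths. The benchmark $\mathrm{OPT}$ is the least weight of a subgraph joining each demanded pair within $h$ hops.

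**Corollary 1.** *In polynomial time one can choose paths of $O(h\log^2n\log\log n)$ hops that, with high probability, cost $O(\log^2n)\cdot\mathrm{OPT}$ for every demand set.*

At this cost, [Fil21] obtains $O(h\log^3n)$ hops.

*Proof.* We use the reduction of [HHZ21]. Their projection theorem concerns an $8h$-hop partial tree embedding $T$ with worst-case distance stretch $\alpha$ and any subgraph $H\subseteq G$. It states that the union of the tree paths between vertices of $T$ that are within $h$ hops in $H$ weighs at most $4\alpha\,w(H)$.

Sample $O(\log n)$ such embeddings with $\varepsilon=0.1$. With high probability every pair appears together in some tree, and we route it along the image of its path in that tree. Taking $H$ to be an optimal solution, each tree contributes $O(\log n)\cdot\mathrm{OPT}$. ∎

## 7 Conclusion and Future Work

Both distance stretches of partial tree metrics can be made optimal at once, with hop stretch $O(\log n\log\log n/\varepsilon)$. The hop stretch cannot in general be reduced to $O(\log n/\varepsilon)$.

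Three questions remain. First, our bounds on hop stretch differ by a factor of $\log\log\log n$, because Lemma 6 needs the arity $A$ to be polynomial in $m$. Second, Theorem 2 does not cover $\varepsilon<2^{-\sqrt{\log n}}$. Third, for unrestricted weights our upper bounds depend on $\log(nL)$, and it would be useful to remove the dependence on $L$.
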